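# On the support of reflected diffusions in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a support theorem for reflected diffusions in an arbitrary bounded domain. The noise satisfies Hörmander's bracket condition, and the reflection may be any Markovian one that spends no time on the boundary. The support of the pair formed by the process and its boundary term is the set of all solutions of a deterministic Skorokhod problem, which need not be well posed. For reflecting Brownian motion, and more generally for no-flux reflection, we compute the cones of this problem and determine all null sets of the pair at a fixed time: its law is equivalent to a countable sum of Lebesgue measures on convex cones. We apply this to a boundary-interior maximum principle and to Brownian motion with inert drift.

## 1. Introduction

The theorem of Stroock and Varadhan [21] describes the paths that a diffusion can follow by means of a deterministic control system. For normal reflection, the corresponding result is due to Doss and Priouret [10] in smooth domains and to Ren and Xu [19] in convex ones. Ren and Wu [18] reached the domains of Lions and Sznitman [16] through an approximate continuity theorem for the pair $(X,K)$, where $X$ is the diffusion and $K$ its boundary term. Aida [1] then treated all domains satisfying Saisho's conditions (A) and (B) of [20]. To our knowledge this is the widest class covered so far.

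All these results need a uniform exterior ball. That condition gives uniqueness for the deterministic Skorokhod problem, and the proofs compare the diffusion with its solution. It excludes reentrant corners and general $C^1$ boundaries. Reflecting Brownian motion, however, exists in every bounded domain [11, 6]. In that generality $K$ can have infinite variation [7], the deterministic problem can have many solutions, and neither Wong–Zakai approximation nor Malliavin calculus is available.

We show that the support can nevertheless be determined, both topologically and measure-theoretically, with no assumption on the boundary.

- For every Markovian reflection, the support of $(X,K)$ is the set of **all** solutions of a Skorokhod problem (Theorem 2.1). This covers normal reflection in $C^1$ domains and nonconvex polyhedra.
- For no-flux reflection, the cones of this problem are given by an explicit formula (Theorem 3.1). For Brownian motion in a Lipschitz domain they are generated by Clarke's normal cones.
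- For no-flux reflection, we find the measure class of $(X_t,K_t)$ (Theorem 4.1). For Brownian motion in any bounded domain, the absolutely continuous part of the law is its restriction to the event that the path of $K$ spans $\mathbb R^d$. Its density is locally bounded below on all of $D\times\mathbb R^d$.

Densities of reflected diffusions with smooth boundary have been studied by Malliavin calculus since Bismut [4]. The result closest to Theorem 4.1 is that of Bass, Burdzy, Chen and Hairer [2, Section 6]. In $C^2$ domains they found a component of the law of $(X_t,K_t)$ with positive density on some open set.

The first theorem is proved by rearranging short pieces of path. The third replaces differentiation with respect to the noise by the spectral theorem. The scalar ancestor of that argument is the complete monotonicity of passage times for reversible chains [15]. We combine it with the usual integration by parts for wave front sets.

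The bracket condition is a real restriction, so our results do not contain the fully degenerate cases of [18, 1]. We use the uniform topology and make no claim about approximate continuity.

We now fix the setting. Let $D\subset\mathbb R^d$ be bounded, open and connected, with Lebesgue measure $m$. Let $V_0,\dots,V_r$ be smooth vector fields on $\mathbb R^d$, and set
$$\sigma=(V_1,\dots,V_r),\qquad a=\sigma\sigma^*,\qquad L=\tfrac12\sum_{i=1}^rV_i^2+V_0 .$$
We assume throughout that $V_1,\dots,V_r$ and their iterated brackets span $\mathbb R^d$ at each point of $\bar D$. We use the following standard consequence of Hörmander's theorem [14] and Bony's maximum principle [5].

**(P)** If the bracket condition holds on a bounded connected open set $O$, then the $L$-diffusion killed on leaving $O$ has a transition density $p_t^O$ that is continuous and strictly positive on $O\times O$.

The two sides of a slit must be distinguished. We therefore use the Mazurkiewicz distance
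$$\varrho(y,y')=\inf\{\operatorname{diam}\gamma:\ \gamma\text{ is a curve in }D\text{ from }y\text{ to }y'\}.$$
The completion $\hat D$ of $(D,\varrho)$ is a Polish space in which $D$ is open and dense. The identity extends to a $1$-Lipschitz map $\pi:\hat D\to\bar D$. If $D$ is locally the region above a continuous graph, then $\pi$ is a homeomorphism.

Write $B(z,\varepsilon)$ for balls in $\hat D$. By the definition of $\varrho$, the set $D\cap B(z,\varepsilon)$ lies in a single component of $D\cap B(z,3\varepsilon)$. We write $X[s,t]$ for the range of a path on $[s,t]$, and $\|K\|_t=\sup_{s\le t}|K_s|$.

**Definition 1.1.** A *reflection* is a Borel family $(\mathbf P_x)_{x\in D}$ of laws of continuous paths $(X,K)$ in $\hat D\times\mathbb R^d$, starting from $(x,0)$, with the following properties.

- **(R1)** For each $t$, on $\{X_t\in D\}$, the conditional law of $(X_{t+\cdot},K_{t+\cdot}-K_t)$ given the past is $\mathbf P_{X_t}$.
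- **(R2)** Almost surely, $\{t:X_t\notin D\}$ has Lebesgue measure zero.
- **(R3)** Up to the first exit time $\tau_D$ from $D$, the process $X$ is the $L$-diffusion and $K=0$.

The examples we have in mind are Markovian weak solutions, normally or obliquely reflected, of
$$d(\pi X_t)=\sigma(X_t)\circ dW_t+V_0(X_t)\,dt+dK_t. \tag{1.1}$$

Let $U\subset\hat D$ be open and let $H\subset\mathbb R^d$ be a subspace. Denote by $N_H(U)$ the smallest closed convex cone such that, almost surely under every $\mathbf P_x$,
$$K_t-K_s\in N_H(U)\quad\text{whenever}\quad X[s,t]\subset U\ \text{ and }\ K[s,t]-K_s\subset H .$$
It exists because any intersection of closed subsets of $\mathbb R^d$ equals a countable subintersection. Put $N(U)=N_{\mathbb R^d}(U)$.

Fix $T>0$. Let $\mathscr S_x$ be the set of $(z,k)\in C([0,T];\hat D\times\mathbb R^d)$ with $(z_0,k_0)=(x,0)$ such that
$$k_t-k_s\in N(U)\quad\text{for all }s<t\text{ and all open }U\supset z[s,t]. \tag{1.2}$$
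This is a Skorokhod problem in which $k$ may have infinite variation, in the spirit of Ramanan's extended Skorokhod problem [17].

Section 2 proves the support theorem, and Section 3 computes the cones for no-flux reflection. Section 4 determines the null sets, and Section 5 gives two applications.

## 2. The support theorem

In this section the reflection is arbitrary. By (R2), for each $x$ there is a countable dense set $Q$ of times at which $X\in D$ almost surely. By (R1) and (R3), $K$ is constant on every interval during which $X$ stays in $D$.

**Lemma 2.1.** *Let $U\subset\hat D$ be open, let $O\subset D$ be a connected open set containing $U\cap D$, and let $\xi\in N_H(U)$. For every $y\in O$, every nonempty open $G\subset O$ and all $\tau,\eta>0$, the following event has positive $\mathbf P_y$-probability:*
$$X[0,\tau]\subset U\cup O,\quad X_\tau\in G,\quad K[0,\tau]\subset H,\quad \sup_{s\le\tau}\operatorname{dist}(K_s,[0,\xi])<\eta,\quad |K_\tau-\xi|<\eta .$$

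*Proof.* Put $\eta'=\eta/(d+5)$ and
$$A_t=\{X[0,t]\subset U,\ X_t\in D,\ K[0,t]\subset H,\ \|K\|_t<\eta'\}.$$
Call $(\zeta,t)$ a *move* if $t>0$ and $\zeta$ belongs to the support of $\mathbf P_{y_0}(K_t\in\cdot\,;A_t)$ for some $y_0\in D$. Then $|\zeta|\le\eta'$.

*Step 1. Every move can be reproduced from every point of $O$.* Let $\theta>0$. For some $\delta\in(0,t)$, the event $A_t\cap\{|K_t-\zeta|<\theta,\ \tau_D>\delta\}$ has positive $\mathbf P_{y_0}$-probability. By (R1), (R3) and (P), the set
$$F=\{y'\in D:\ \mathbf P_{y'}(A_{t-\delta},\ |K_{t-\delta}-\zeta|<\theta)>0\}\subset O$$
has positive Lebesgue measure. By (P), from any point of $O$ the process can reach $F$ at time $\delta$ without leaving $O$. Hence, from any point of $O$, with positive probability,
$$X[0,t]\subset U\cup O,\quad X_t\in O,\quad K[0,t]\subset H,\quad\|K\|_t<\eta',\quad|K_t-\zeta|<\theta .$$

*Step 2. The closed convex cone $\Gamma\subset\mathbb R^{d+1}$ generated by the moves contains $(\xi,0)$.* Fix a starting point. By (R1), almost surely, $(K_t-K_s,t-s)\in\Gamma$ for all $s<t$ in $Q$ such that the path shifted by $s$ lies in $A_{t-s}$.

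Now let $s<t$ in $Q$ satisfy $X[s,t]\subset U$ and $K[s,t]-K_s\subset H$. Partition $[s,t]$ by points of $Q$, so finely that $K$ oscillates by less than $\eta'$ on each piece. Pieces that miss the closed null set $\{u:X_u\notin D\}$ contribute nothing to $K_t-K_s$. The total length of the other pieces tends to zero with the mesh. Summing over the latter gives $(K_t-K_s,0)\in\Gamma$.

By continuity the restriction $s,t\in Q$ can be dropped. The minimality of $N_H(U)$ now gives $(\xi,0)\in\Gamma$.

*Step 3. Concatenation.* By Carathéodory's theorem there are at most $d+1$ moves $(\zeta_j,t_j)$ and numbers $\lambda_j>0$ such that
$$\Big|\sum_j\lambda_j\zeta_j-\xi\Big|<\eta',\qquad\sum_j\lambda_jt_j<\tau/2 .$$
Take $\lfloor\lambda_j\rfloor$ copies of the $j$th move, give the $i$th copy the label $i/\lambda_j$, and arrange all copies by increasing label. After a copy with label $s$, the number of copies of the $j$th move already used is within $1$ of $s\lambda_j$. So the corresponding partial sum is within $(d+2)\eta'$ of $s\xi$. Likewise the full sum is within $(d+2)\eta'$ of $\xi$.

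Perform these moves using Step 1, with $\theta$ so small that the accumulated error is less than $\eta'$. Spend the remaining time inside $O$, ending in $G$. By (R1) this has positive probability, and all the stated errors are at most $(d+4)\eta'<\eta$. ∎

**Theorem 2.1.** *For every bounded domain, every reflection and every $x\in D$, the support of $(X,K)$ under $\mathbf P_x$ in $C([0,T];\hat D\times\mathbb R^d)$ is $\mathscr S_x$.*

*Proof.* The set $\mathscr S_x$ is closed, because the condition $z[s,t]\subset U$ is open in $z$. Since $N$ is increasing in $U$, it suffices to check (1.2) for finite unions of sets from a countable base. Thus $(X,K)\in\mathscr S_x$ almost surely.

Conversely, let $(z,k)\in\mathscr S_x$ and $\varepsilon>0$. Choose $0=t_0<\dots<t_n=T$ such that on $[t_{i-1},t_i]$ the path $z$ stays in $U_i=B(z_{t_{i-1}},\varepsilon)$ and $k$ oscillates by less than $\varepsilon$. Let $O_i$ be the component of $D\cap B(z_{t_{i-1}},3\varepsilon)$ containing $D\cap U_i$, and put $U_{n+1}=U_n$.

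On the $i$th interval apply Lemma 2.1 to $U_i$ and $O_i$, with
$$\xi=k_{t_i}-k_{t_{i-1}},\qquad G=D\cap U_i\cap U_{i+1},\qquad\eta=\varepsilon/n .$$
The set $G$ is nonempty because $z_{t_i}\in U_i\cap U_{i+1}$. By (R1), with positive probability, $\varrho(X_t,z_t)\le4\varepsilon$ and $|K_t-k_t|\le3\varepsilon$ for all $t\le T$. ∎

Suppose now that $D$ is Lipschitz. Let $\mathcal N_z$ be the inward Clarke normal cone at $z\in\partial D$, and put $\mathcal N_z=\{0\}$ for $z\in D$. In coordinates where $D=\{y_d>g(y')\}$,
$$\mathcal N_z=\{\lambda(-p,1):\ \lambda\ge0,\ p\in\partial g(z')\}.$$
Here $\partial g(z')$ is the convex hull of the limits of $\nabla g$ at $z'$. It does not change if a null set is avoided in taking these limits [9, Theorem 2.5.1].

**Lemma 2.2.** *Suppose that $D$ is Lipschitz and that*
$$N(U)\text{ is the closed convex cone generated by }\textstyle\bigcup_{z\in U}\mathcal N_z\text{, for every open }U. \tag{2.1}$$
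*Then $\mathscr S_x$ consists of all continuous $(z,k)$ starting from $(x,0)$ such that*
$$z_t\in\bar D,\qquad k\text{ has bounded variation},\qquad \frac{dk}{d|k|}(t)\in\mathcal N_{z_t}\quad|k|\text{-a.e.} \tag{2.2}$$

*Proof.* Clearly (2.2) implies (1.2). Conversely, for small $U$ we have $|\xi|\le C\xi_d$ on $N(U)$ in local coordinates, so (1.2) forces bounded variation. By differentiation of measures, for $|k|$-almost every $t$ the vector $dk/d|k|(t)$ belongs to $N(U)$ for all neighborhoods $U$ of $z_t$. These cones intersect in $\mathcal N_{z_t}$, since $\partial g$ is upper semicontinuous with compact convex values. ∎

**Corollary 2.1.** *Let $D$ be a $C^1$ domain or a Lipschitz polyhedron, not necessarily convex. Consider any reflection that solves (1.1) and whose paths satisfy (2.2). Its support is the set of all solutions of (2.2) starting from $(x,0)$.*

*Proof.* We check (2.1). The inclusion of $N(U)$ in the stated cone is clear.

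Let $\partial D$ be $C^1$ near $z\in U$, with inward normal $\nu(z)$. Let $B$ be a small Euclidean ball centered at $z$. If $N(B\cap\bar D)=\{0\}$, then $X$ is an unreflected $L$-diffusion until it leaves $B$. By (P) it would enter $B\setminus\bar D$, which is impossible.

So $N(B\cap\bar D)$ contains a unit vector, and this vector tends to $\nu(z)$ as $B$ shrinks. Hence $\nu(z)\in N(U)$. In the domains considered, every Clarke cone is generated by limits of such normals. ∎

## 3. No-flux reflection

In this section and the next we take $V_0=\frac12\sum_i(\operatorname{div}V_i)V_i$. Then $L=\frac12\operatorname{div}(a\nabla)$, with Itô drift $b=\frac12\operatorname{div}a$. The case $\sigma=I$ is reflecting Brownian motion.

### 3.1. Construction and useful estimates

Write $\nabla_\sigma u=(V_1u,\dots,V_ru)$, and set
$$\mathcal F=\{u\in L^2(D):\nabla_\sigma u\in L^2(D)\},\qquad\mathcal E(u,w)=\tfrac12\int_D\nabla_\sigma u\cdot\nabla_\sigma w\,dm .$$
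Put $\mathcal E_1(u,w)=\mathcal E(u,w)+\int uw\,dm$. We follow the construction of [11, 6].

Functions smooth in $D$ are dense in $\mathcal F$ [13]. Choose a countable family of bounded continuous elements of $\mathcal F$ with dense span. Include in it:

- the constant $1$ and the coordinates;
- a subset of $C_c^\infty(D)$ that is uniformly dense in $C_c(D)$;
- the functions $\operatorname{dist}(\cdot,B^c)1_C$, where $B$ is a rational Euclidean ball and $C$ is a component of $D\cap B$.

On the compactification $D^*$ generated by this family, $(\mathcal E,\mathcal F)$ is a regular, strongly local Dirichlet form. It defines a conservative $m$-symmetric diffusion $X$. We denote its generator by $\mathcal L$ and its stationary law by $\mathbf P_m$. We use the following facts from [12, Sections 5.2, 5.7 and 7.2].

**(F1)** For $u\in\mathcal F$, taken quasi-continuous, $u(X_t)-u(X_0)=M_t^u+N_t^u$. Here $M^u$ is a continuous martingale with $d\langle M^u,M^w\rangle=\nabla_\sigma u\cdot\nabla_\sigma w(X)\,dt$, and $N^u$ has zero quadratic variation. If $u\in\operatorname{Dom}\mathcal L$, then $N_t^u=\int_0^t\mathcal Lu(X_s)\,ds$.

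Let $M$ be the martingale associated with the coordinates $\pi$, and define
$$K_t=\pi X_t-\pi X_0-M_t-\int_0^tb(X_s)\,ds .$$
Representing $M$ as $\int\sigma(X)\,dW$ gives (1.1).

**(F2)** Under $\mathbf P_m$, the process $(X_{t-s},K_t-K_{t-s})_{s\le t}$ has the same law as $(X_s,K_s)_{s\le t}$.

By (F2), the increments of $\pi X$ and $K$ are linear combinations of those of $M$, of its time-reversed counterpart, and of $\int b(X)\,ds$. This is the Lyons–Zheng decomposition. Both martingales have brackets at most $Ct$. Hence, for every $\varepsilon>0$, as $t\to0$,
$$\mathbf E_m|K_t|^2=O(t),\qquad\mathbf P_m\big(\|\pi X-\pi X_0\|_t+\|K\|_t\ge\varepsilon\big)=o(t^2). \tag{3.1}$$

We check that this construction gives a reflection. Property (R2) follows from stationarity. Property (R3) follows from (F1), since $\mathcal L=L$ on $C_c^\infty(D)$.

Suppose that $X_s,X_t\in D$ and that $\pi X[s,t]$ lies in a rational ball $B$. The continuity of $\operatorname{dist}(\cdot,B^c)1_C$ on $D^*$ forces $X_s$ and $X_t$ to lie in the same component of $D\cap B$. Therefore
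$$\varrho(X_s,X_t)\le2\operatorname{diam}\pi X[s,t]. \tag{3.2}$$
So $X$ extends from its interior times to a continuous path in $\hat D$.

Finally, to start from an arbitrary $x\in D$, run the $L$-diffusion until time $\delta$ and, on $\{\tau_D>\delta\}$, continue with $\mathbf P_{X_\delta}$. By (P), exceptional starting points play no role. These definitions are consistent as $\delta\downarrow0$ and define $\mathbf P_x$. For $t>0$ the law of $X_t$ is absolutely continuous with respect to $m$, and (R1)–(R3) hold. We call this the *no-flux reflection*.

For $\varphi$ with $\varphi,\nabla_\sigma\varphi\in L^1(D)$, put
$$n(\varphi)=-\int_D\big(\tfrac12\sigma\nabla_\sigma\varphi+b\varphi\big)\,dm=-\tfrac12\int_D\operatorname{div}(a\varphi)\,dm\in\mathbb R^d .$$
The next lemma is a Feynman–Kac formula, proved by the familiar gauge transformation; compare [8].

**Lemma 3.1.** *Let $v\in\mathbb R^d$, let $f$ be a bounded real Borel function, and set*
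$$A_t=v\cdot K_t+\int_0^tf(X_s)\,ds,\qquad\beta(u,w)=v\cdot n(uw)+\int fuw\,dm .$$
*Then $\beta$ is a bounded symmetric form on $\mathcal F$. Suppose that $\lambda\in\mathbb C$, $g\in L^2$, and that the complex-valued function $u\in\mathcal F$ satisfies*
$$\mathcal E_1(u,w)-\lambda\beta(u,w)=\int gw\,dm\qquad\forall w\in\mathcal F. \tag{3.3}$$
*Then*
$$e^{-t+\lambda A_t}u(X_t)+\int_0^te^{-s+\lambda A_s}g(X_s)\,ds$$
*is a continuous local martingale under $\mathbf P_m$. It is a martingale if $\lambda$ is purely imaginary.*

*Proof.* Boundedness follows from the Cauchy–Schwarz inequality. Put
$$h(y)=v\cdot y,\qquad q=\sigma^*v,\qquad\tilde f=f-v\cdot b,\qquad\tilde u=e^{\lambda h}u .$$
Replacing $w$ by $e^{\lambda h}w$ in (3.3) and expanding shows that $\tilde u\in\operatorname{Dom}\mathcal L$, with
$$\mathcal L\tilde u=\big(1-\lambda\tilde f-\tfrac12\lambda^2|q|^2\big)\tilde u+\lambda q\cdot\nabla_\sigma\tilde u-e^{\lambda h}g .$$
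Let $R_t=\exp\big(-t-\lambda v\cdot M_t+\lambda\int_0^t\tilde f(X_s)\,ds\big)$. Then
$$e^{-t+\lambda A_t}u(X_t)=e^{-\lambda h(X_0)}R_t\,\tilde u(X_t).$$
By (F1) and Itô's product rule,
$$d\big(R\,\tilde u(X)\big)=R\big(dM^{\tilde u}-\lambda\tilde u(X)\,v\cdot dM\big)-R\,e^{\lambda h(X)}g(X)\,dt .$$
This is the first assertion. If $\lambda$ is imaginary, then $|R_t|=e^{-t}$ and the martingale term is square integrable. ∎

### 3.2. Identification of the cones

Let $\mathcal F_U$ be the set of bounded nonnegative $\varphi\in\mathcal F$ that vanish outside a set at positive $\varrho$-distance from $\hat D\setminus U$.

**Theorem 3.1.** *For the no-flux reflection in any bounded domain, and every open $U\subset\hat D$,*
$$N(U)=\overline{\{n(\varphi):\varphi\in\mathcal F_U\}} .$$

*Proof.* Denote the right side by $C$. It is a closed convex cone.

For $\varphi\in\mathcal F_U$, the definition of $K$ gives
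$$t^{-1}\mathbf E_m[\varphi(X_0)K_t]\longrightarrow-\mathcal E(\pi,\varphi)-\int b\varphi\,dm=n(\varphi)\qquad(t\to0).$$
By (3.1) and (3.2), paths that leave $U$ before time $t$ do not contribute to this limit. On the other paths $K_t\in N(U)$. Hence $C\subset N(U)$.

For the converse, let $v$ satisfy $v\cdot\xi\ge0$ for all $\xi\in C$. Let $\psi:\hat D\to[0,1]$ be $\varrho$-Lipschitz, with support at positive distance from $\hat D\setminus U$. For bounded real $u\in\mathcal F$ we have $\psi u^2\in\mathcal F_U$, so
$$v\cdot n(u^2)\ge v\cdot n\big((1-\psi)u^2\big)\ge-c_1\int_{\{\psi<1\}}\big(|u||\nabla_\sigma u|+u^2\big)\,dm .$$
By truncation the resulting lower bound holds for all real $u\in\mathcal F$. Thus there is $c_2$ such that, for every $\theta\ge1$, the form $\beta$ associated with
$$A_t=-\theta\,v\cdot K_t-c_2\theta^2\int_0^t1_{\{\psi<1\}}(X_s)\,ds$$
satisfies $\beta(u,u)\le\frac12\mathcal E(u,u)$.

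The Lax–Milgram theorem gives a solution $u$ of (3.3) with $\lambda=1$ and $g=1$. Testing with $u^-$ shows that $u\ge0$. Testing with $u$ gives $\int u^2\le\int u$, and hence $\int u\,dm\le m(D)$. The local martingale of Lemma 3.1 is nonnegative, so Fatou's lemma yields
$$\int_0^\infty e^{-t}\,\mathbf E_m\big[e^{-\theta v\cdot K_t};\ \psi(X_s)=1\ \forall s\le t\big]\,dt\le m(D).$$
Let $\theta\to\infty$. For almost every $t$, we obtain $v\cdot K_t\ge0$ almost surely on the event in this expectation.

Countably many functions $\psi$ suffice to have $\psi=1$ on any given compact subset of $U$. Also, countably many $v$ determine $C$. By the Markov property, the absolute continuity of the law of $X_s$, and continuity in time, we conclude under every $\mathbf P_x$ that $K_t-K_s\in C$ whenever $X[s,t]\subset U$. Thus $N(U)\subset C$. ∎

For reflecting Brownian motion, $W=\pi X-x-K$. Theorems 2.1 and 3.1 therefore give the joint support of the noise and the solution in every bounded domain. In this case, for $\varphi\in C_c^\infty(\mathbb R^d)$,
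$$v\cdot n(\varphi)=\tfrac12\langle\partial_v1_D,\varphi\rangle. \tag{3.4}$$
The indicator of a bounded domain is not monotone in any direction. Hence
$$N(\hat D)=\mathbb R^d. \tag{3.5}$$

**Corollary 3.1.** *For reflecting Brownian motion in a bounded Lipschitz domain, the support of $(W,X)$ is the set of all continuous $(w,z)$ with $w_0=0$ and $z=x+w+k$, where $(z,k)$ starts from $(x,0)$ and satisfies (2.2). In particular, $X$ can be a continuous function of $W$ only if this Skorokhod problem has at most one solution for every input $w$.*

*Proof.* By the Gauss–Green formula, $n(\varphi)=\frac12\int_{\partial D}\varphi\nu\,dS$, in accordance with the Skorokhod decomposition of [3]. So $N(U)$ is generated by the essential range of $\nu$ on $U\cap\partial D$. This is (2.1), since null sets do not affect Clarke's cones. Apply Theorem 2.1 and Lemma 2.2. ∎

**Example.** Suppose that a planar domain is given near a boundary point by $y_2>g(y_1)$, where $g$ is continuous and nowhere differentiable. For Brownian motion and small neighborhoods $U$ of that point, $N(U)=\{\xi:\xi_2\ge0\}$.

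Indeed, integration along vertical lines gives $n(\varphi)_2\ge0$. If $v\cdot n(\varphi)\ge0$ on $\mathcal F_U$ with $v_1\ne0$, then (3.4) makes $g$ monotone on an interval, up to a linear function. That is impossible. Thus on such a boundary the horizontal component of $k$ is entirely unconstrained.

## 4. The null sets

We continue with the no-flux reflection. Let $S_t$ be the linear span of $K[0,t]$. For a subspace $H\subset\mathbb R^d$, put $C_H=N_H(\hat D)$, and let $\mathscr H$ be the family of those $H$ that are spanned by $C_H$. For $H\in\mathscr H$, let $\ell_H$ be Lebesgue measure on $H$ restricted to $C_H$, with $\ell_{\{0\}}=\delta_0$.

**Theorem 4.1.** *Let $D$ be any bounded domain. The family $\mathscr H$ is countable, and for all $x\in D$ and $t>0$:*

1. *$S_t\in\mathscr H$ almost surely under $\mathbf P_x$.*
2. *For $H\in\mathscr H$, the measure $\mathbf P_x((X_t,K_t)\in\cdot\,;S_t=H)$ is equivalent to $m\otimes\ell_H$.*
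3. *Let $F\subset D$ be compact, and let $F'$ be a compact subset of the relative interior of $C_H$. On $F\times F'$, the density in (2) is bounded below by a positive constant, uniformly in $x\in F$.*

The null sets of $(X_t,K_t)$ therefore depend on neither $x$ nor $t$. For Brownian motion, (3.5) shows that $\mathbb R^d\in\mathscr H$ and $C_{\mathbb R^d}=\mathbb R^d$. In a square, for example, $\mathscr H$ consists of the origin, the two axes and the plane.

The main step is the following.

**Proposition 4.1.** *Let $\Pi:\mathbb R^d\to\mathbb R^l$ be linear, and let $\Omega_t$ be the event that $\Pi K[0,t]$ spans $\mathbb R^l$. Under every $\mathbf P_x$, the law of $(X_t,\Pi K_t)$ restricted to $\Omega_t$ is absolutely continuous with respect to $m\otimes\mathrm{Leb}$.*

*Proof.* On $\{\tau_D>\delta\}$ we have $K_\delta=0$, and $X_\delta$ has a density. Letting $\delta\downarrow0$, we see that it suffices to work under $\mathbf P_m$.

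Put $A_s=(s,\Pi K_s)\in\mathbb R^{1+l}$ and $e_\xi(\alpha)=e^{i\xi\cdot\alpha}$. For a bounded Borel function $\phi$ on $\mathbb R^{1+l}$, define
$$T(\phi)g(y)=\mathbf E_y\int_0^\infty e^{-s}\phi(A_s)g(X_s)\,ds .$$
This is an operator on $L^2(m)$ of norm at most $\|\phi\|_\infty$.

*Step 1. Radial regularity.* Let $\beta_\xi$ be the form that Lemma 3.1 associates with $\xi\cdot A$. It is real, symmetric and linear in $\xi$. Thus it is represented on $(\mathcal F,\mathcal E_1)$ by a bounded self-adjoint operator $B_\xi$, with $B_{c\xi}=cB_\xi$. Lemma 3.1 with $\lambda=i$ gives
$$T(e_\xi)=(1-iB_\xi)^{-1}G,$$
where $G=(1-\mathcal L)^{-1}$ is bounded from $L^2$ to $\mathcal F$.

Each function $(s\partial_s)^j(1-is)^{-1}$ is bounded on $\mathbb R$. The spectral theorem therefore gives
$$\sup_{\xi,\ c>0}\big\|(c\partial_c)^jT(e_{c\xi})\big\|\le C_j .$$
Let $\Theta=\alpha\cdot\nabla_\alpha$. For $\phi\in C_c^\infty$ write $\phi=\int\check\phi(\xi)e_\xi\,d\xi$. Differentiating the identity $T(\phi(c\,\cdot))=\int\check\phi(\xi)T(e_{c\xi})\,d\xi$ at $c=1$, we get
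$$\|T(\Theta^j\phi)\|\le C_j\|\check\phi\|_{L^1}. \tag{4.1}$$

*Step 2. Decay in non-orthogonal directions.* Let $\chi\in C_c^\infty(\mathbb R^{1+l})$ and $c_0>0$. We claim that for every integer $p\ge1$ there is a constant $C$ such that
$$\|T(\chi e_\xi)\|\le C|\xi|^{-p}\quad\text{whenever}\quad|\xi\cdot\alpha|\ge c_0|\xi|>0\ \text{ on }\operatorname{supp}\chi. \tag{4.2}$$
With $\phi_\xi(\alpha)=\chi(\alpha)(i\xi\cdot\alpha)^{-p}$, we have
$$\chi e_\xi=\phi_\xi\cdot\Theta(\Theta-1)\cdots(\Theta-p+1)e_\xi .$$
By Leibniz's rule this is a linear combination, with fixed coefficients, of terms $\Theta^j\big((\Theta^{j'}\phi_\xi)e_\xi\big)$ with $j+j'\le p$.

The functions $\Theta^{j'}\phi_\xi$ are supported in $\operatorname{supp}\chi$, and each of their derivatives is $O(|\xi|^{-p})$. So their Fourier transforms are $O(|\xi|^{-p})$ in $L^1$. Multiplication by $e_\xi$ only translates the Fourier transform. Hence (4.1) proves (4.2).

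*Step 3. Decay in all directions.* Choose nonnegative $\chi_0,\dots,\chi_l\in C_c^\infty$ such that any vectors $\alpha_j\in\operatorname{supp}\chi_j$ form a basis of $\mathbb R^{1+l}$. By compactness there is $c_0>0$ such that every $\xi\ne0$ satisfies the condition in (4.2) for at least one $\chi_j$. Consequently the norm of
$$P(\xi)=T(\chi_0e_\xi)\cdots T(\chi_le_\xi)$$
decreases faster than any power of $|\xi|$.

For $0=s_{-1}<s_0<\dots<s_l$, put
$$J(\mathbf s)=e^{-s_l}\prod_{j=0}^l\chi_j(A_{s_j}-A_{s_{j-1}}).$$
Define a finite measure on $D\times\mathbb R^{1+l}$ by
$$\mu(dy,d\alpha)=\int\mathbf E_m\big[J(\mathbf s);\ X_{s_l}\in dy,\ A_{s_l}\in d\alpha\big]\,d\mathbf s .$$
The Markov property gives
$$\int g(y)e_\xi(\alpha)\,\mu(dy,d\alpha)=\int P(\xi)g\,dm .$$
The Fourier transform of $\mu$ in $\alpha$ is therefore an $L^2(m)$-valued function of norm at most $m(D)^{1/2}\|P(\xi)\|$. By Plancherel's theorem, $\mu$ has a density with respect to $m\otimes\mathrm{Leb}$.

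*Step 4. Return to the fixed time $t$.* Let $Z\subset D\times\mathbb R^l$ be a Borel null set. Put
$$f(y,s,\kappa)=1_{\{0<s<t\}}\,\mathbf P_y\big((X_{t-s},\kappa+\Pi K_{t-s})\in Z\big).$$
Since $m$ is invariant and Lebesgue measure is translation invariant, $\iint f\,dm\,d\kappa=0$ for every $s$. Hence $\int f\,d\mu=0$. By the Markov property this says
$$\mathbf E_m\Big[1_Z(X_t,\Pi K_t)\int_{\{s_l<t\}}J(\mathbf s)\,d\mathbf s\Big]=0. \tag{4.3}$$

The process $K$ vanishes on an initial interval. Thus on $\Omega_t$ there are times $0<s_0<\dots<s_l<t$ for which the vectors $A_{s_j}$, and hence their successive differences, form a basis of $\mathbb R^{1+l}$. By continuity, the inner integral in (4.3) is then positive for some member of a fixed countable family of choices of $(\chi_j)$. It follows that $\mathbf P_m(\Omega_t,\ (X_t,\Pi K_t)\in Z)=0$. ∎

**Lemma 4.1.** *There is a countable family of subspaces that contains $S_t$ almost surely, for all $x\in D$ and $t>0$.*

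*Proof.* Fix a path with $l=\dim S_t\ge1$. Call an open set $I\subset(0,t)$ *rich* if the increments of $K$ over intervals in $I$ span $S_t$. The interval $(0,t)$ is rich.

A rich set remains rich after a sufficiently short closed interval is deleted. This follows from uniform continuity and the stability of linear independence. Moreover, given a proper subspace of $S_t$, a rich set contains arbitrarily short closed intervals with rational endpoints whose increments lie outside that subspace.

Using these two facts alternately, we find disjoint closed rational intervals $I_1,\dots,I_{2l}\subset(0,t)$ with the following property. The increments over $I_1,\dots,I_l$ form a basis of $S_t$, and so do those over $I_{l+1},\dots,I_{2l}$.

Now fix such a list of intervals. They are separated by gaps, and the transition kernel of $X$ is absolutely continuous. The joint law of the $2l$ increments is therefore absolutely continuous with respect to the product of their stationary laws. Under that product the two spans are independent, so they can coincide only at an atom of the law of the first. There are countably many lists, each with countably many atoms. ∎

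*Proof of Theorem 4.1.* On $\{S_t=H\}$, all increments of $K$ up to time $t$ belong to $C_H$ almost surely. If this event has positive probability, then $H\in\mathscr H$. Together with Lemma 4.1 this proves (1).

Apply Proposition 4.1 with $\Pi$ the orthogonal projection onto $H$. This shows that the measure in (2) is absolutely continuous with respect to $m\otimes\ell_H$. The converse will follow from (3), because the relative boundary of a convex set is negligible. The countability of $\mathscr H$ will follow as well, since the disjoint events $\{S_t=H\}$, $H\in\mathscr H$, will all have positive probability.

For $H=\{0\}$, statement (3) follows from (P). Otherwise fix $k_0$ in the relative interior of $C_H$. It suffices to obtain the bound in a neighborhood of $k_0$. Enlarge $F$ so that it has nonempty interior, and put $\tau=t/7$. Choose $\varepsilon>0$ such that the ball of $H$ with center $k_0$ and radius $3\varepsilon$ lies in $C_H$. Define
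$$\mu_0=\int_F\mathbf P_y\big(K_\tau\in\cdot\,;\ X_\tau\in F,\ K[0,\tau]\subset H\big)\,dy,$$
$$\mu_1=\int_F\mathbf P_y\big(K_\tau\in\cdot\,;\ X_\tau\in F,\ S_\tau=H,\ |K_\tau|<\varepsilon\big)\,dy .$$

Lemma 2.1 with $U=\hat D$ and $O=D$ shows that the support of $\mu_0$ contains $C_H$. Applying that lemma successively to short vectors of $C_H$ that form a basis of $H$ shows that $\mu_1\ne0$.

By Proposition 4.1, $\mu_1$ has a density on $H$. Let $f$ be its minimum with $1$. Then $f*f$ is continuous and nonzero. So it is bounded below by a positive constant on a ball of some radius $2\rho$ around a point $\kappa$ with $|\kappa|\le2\varepsilon$.

Since $k_0-\kappa\in C_H$, the measure $\mu_0$ charges the $\rho$-ball around $k_0-\kappa$. Hence $\mu_0*f*f$ is bounded below by a positive constant on the $\rho$-ball around $k_0$.

Finally, $c=\min_{F\times F}p_\tau^D>0$ by (P). Divide $[0,t]$ into seven equal periods, and require $X$ to stay in $D$ during the first, third, fifth and seventh. The Markov property gives, for $x\in F$,
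$$\mathbf P_x(X_t\in dy,\ K_t\in dk;\ S_t=H)\ge c^4\,1_F(y)\,dy\ (\mu_0*\mu_1*\mu_1)(dk).$$
This proves (3). ∎

## 5. Two applications

In this section $X$ is reflecting Brownian motion in an arbitrary bounded domain, and $Y_t=k+K_t$.

Call a Borel function $u\ge0$ on $D\times\mathbb R^d$ *superharmonic* if $u(x,k)\ge\mathbf E_xu(X_t,Y_t)$ for all $x,k,t$. For smooth data this corresponds to
$$\Delta_xu\le0\ \text{ in }D\times\mathbb R^d,\qquad\nu\cdot(\nabla_x+\nabla_k)u\le0\ \text{ on }\partial D\times\mathbb R^d .$$
Only the boundary condition connects different values of $k$.

**Theorem 5.1.** *For every compact $F\subset D\times\mathbb R^d$ there is $C_F$ such that*
$$\int_Fu\,dx\,dk\le C_F\inf_Fu$$
*for all nonnegative superharmonic $u$. A lower semicontinuous such function that attains its infimum is constant.*

*Proof.* The inequality follows from Theorem 4.1(3) with $H=\mathbb R^d$, together with (3.5). If $u$ attains its infimum, apply the inequality to $u-\inf u$. This function then vanishes almost everywhere, and hence everywhere by lower semicontinuity. ∎

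Brownian motion with *inert drift* is the system
$$d(\pi X)=dB+Y\,dt+dK,\qquad dY=dK,$$
where $B$ is a Brownian motion. As in [2], it is defined up to explosion by Girsanov's transformation. Its transition operators are
$$Q_tg(x,k)=\mathbf E_x[Z_t\,g(X_t,Y_t)],\qquad Z_t=\exp\Big(\int_0^tY\cdot dW-\tfrac12\int_0^t|Y|^2\,ds\Big).$$
The following result was proved in [2] for $C^2$ domains.

**Theorem 5.2.** *In every bounded domain, the normalization of $m(dx)\,e^{-|k|^2}dk$ is the unique invariant probability of $(Q_t)$.*

*Proof.* Since $Z_t>0$, Theorem 4.1 and (3.5) show that Lebesgue measure is absolutely continuous with respect to every $Q_t(x,k;\cdot)$. It is therefore absolutely continuous with respect to every invariant probability. If two invariant probabilities differed, the positive and negative parts of their difference would be nonzero, invariant and mutually singular. This is impossible, so there is at most one.

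For existence, choose for $R\ge1$ an even function $\Phi_R\in C^2(\mathbb R^d)$ with bounded first and second derivatives such that
$$\Phi_R(k)=|k|^2/2\ \text{ for }|k|\le R,\qquad|\nabla\Phi_R(k)|\le|k|,\qquad\Phi_R(k)\ge|k|-1 .$$
Let $Z^R$ be the exponential martingale with integrand $\nabla\Phi_R(Y)$.

By (F2), the measure $\mathbb P=\mathbf P_m\otimes dk$ is invariant under the reversal $(X_s,Y_s)\mapsto(X_{t-s},-Y_{t-s})$. This reversal turns the Riemann sums of $\int_0^t\nabla\Phi_R(Y)\cdot dW$ into
$$\sum_i\nabla\Phi_R(Y_{t_{i+1}})\cdot(\Delta_iW+2\Delta_iK).$$
Since $K$ has zero quadratic variation, these sums converge to
$$\int_0^t\nabla\Phi_R(Y)\cdot dW+2\Phi_R(Y_t)-2\Phi_R(Y_0).$$
Therefore $e^{-2\Phi_R(Y_0)}Z_t^R\,\mathbb P$ is invariant under reversal. Under this measure $(X_t,Y_t)$ has law $m\otimes e^{-2\Phi_R}dk$. In particular, by Girsanov's theorem,
$$\int e^{-2\Phi_R(Y_0)}Z_t^R\log Z_t^R\,d\mathbb P=\frac t2\,m(D)\int|\nabla\Phi_R|^2e^{-2\Phi_R}\,dk\le Ct,$$
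with $C$ independent of $R$.

Since $e^{|k|-2\Phi_R(k)}\le e^2$, this entropy bound makes the densities of these measures uniformly integrable with respect to the finite measure $e^{-|Y_0|}\mathbb P$. Also $Z_t^R=Z_t$ as soon as $R>\|Y\|_t$. The measures thus converge in total variation to $e^{-|Y_0|^2}Z_t\,\mathbb P$. Under the limit, $(X_t,Y_t)$ has law $m\otimes e^{-|k|^2}dk$, which is the required invariance. ∎
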